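\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The two-phase Ellis thin-film system]{The two-phase Ellis thin-film system: Existence, uniqueness, and stability from one contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fourth-order system for a thin Ellis film lying on a thin Newtonian film. Assenmacher, Bruell and Lienstromberg proved that it has unique local positive strong solutions for all flow-behaviour exponents $p>1$, and that flat films are exponentially stable for $p\ge2$. We derive all three theorems from a single contraction estimate, using Fourier series and basic properties of Sobolev spaces on an interval. No result on parabolic equations is quoted. The argument also extends the stability theorem to all $p>1$.
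\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Aim of the paper}
Let $\Omega\subset\R$ be a bounded interval. In the lubrication regime, the thickness $f$ of a Newtonian film and the thickness $g$ of an Ellis film on top of it evolve under capillary forces according to
\begin{equation}\tag{P}\label{P}
\begin{cases}
f_t+\Bigl(ms^+\bigl(\frac{f^3}{3}+\frac{f^2g}{2}\bigr)(f+g)_{xxx}+\frac{s^-}{3}f^3f_{xxx}\Bigr)_x=0&\text{in }\Omega,\\[1ex]
g_t+\Bigl(\bigl(\frac{ms^+}{2}f^2g+ms^+fg^2+\frac{s^+}{3\mu_0^+}g^3\bigr)(f+g)_{xxx}\\
\qquad\quad+\frac{s^-}{2}f^2gf_{xxx}+C_p|g|^{p+2}\Phi\bigl((f+g)_{xxx}\bigr)\Bigr)_x=0&\text{in }\Omega,\\[1ex]
f_x=f_{xxx}=g_x=g_{xxx}=0&\text{on }\partial\Omega,\\
(f,g)=(f_0,g_0)&\text{at }t=0.
\end{cases}
\end{equation}
The parameters $m,s^\pm,\mu_0^+,C_p$ are arbitrary positive numbers, and $\Phi(d)=|d|^{p-1}d$ with $p>1$. The model is due to \textsc{Assenmacher}, \textsc{Bruell} and \textsc{Lienstromberg} \cite{ABL}. They show that positive data in $H^{4\theta}(\Omega)$, $7/8<\theta\le1$, which satisfy the boundary conditions give rise to a local strong solution, that this solution is unique, and that flat films are exponentially stable in $H^4(\Omega)$ if $p\ge2$. Our aim is a short, self-contained proof of these three statements, with the last one extended to all $p>1$.

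\subsection*{The method}
If the outer derivative in \eqref{P} is carried out, the coefficient $\Phi'((f+g)_{xxx})$ appears. For $p<2$ it is not a Lipschitz function of the solution, and this obstructs the usual contraction argument. The flux itself, however, is locally Lipschitz, and it is strongly monotone in the third derivative of $u=(f,g)$. After a truncation and a change of the time unit, the system therefore becomes
\[
u_t+u_{xxxx}=G(u,u_{xxx})_x,
\]
where $G$ is Lipschitz, with a constant less than one in its second argument. Banach's fixed point theorem solves this equation in a space of square integrable functions with the time weight $e^{-\lambda t}$.

The main task is to show that this solution is strong. We apply the contraction estimate once more, to the difference between the solution and its translate in time. This gives more than half a time derivative of the flux, which Plancherel's theorem converts into exactly the required regularity in space. A large positive $\lambda$ yields local existence and uniqueness. Near a flat film $\lambda$ may be taken negative, and this yields exponential stability.

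\subsection*{Related results}
The closest works are \cite{ABL} and the paper of \textsc{Lienstromberg} and \textsc{M\"uller} \cite{LM} on a single Ellis film. In \cite{ABL} each of the three theorems has its own method. Existence is deduced from the abstract theorem of \cite{LM}, which combines \textsc{Amann}'s theory of non-autonomous linear problems \cite{A95} with Schauder's fixed point theorem. Its application requires normal ellipticity, the Lopatinskii--Shapiro condition and a generation theorem from \cite{A93}. Uniqueness comes from a relative energy estimate, and stability from a center manifold theorem \cite{HI}. We use none of these results. We do take from \cite{ABL} the quadratic form of the energy, and the monotonicity \eqref{mono} below is the structure behind their uniqueness proof.

For a single Ellis film, \textsc{Jansen}, \textsc{Lienstromberg} and \textsc{Nik} \cite{JLN} prove exponential stability in $H^1(\Omega)$ for weak solutions and all $p>1$. We are not aware of an earlier $H^4$-stability result for \eqref{P} with $1<p<2$.

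The individual devices used below are classical. The passage from a strongly monotone Lipschitz map to a contraction is due to \textsc{Zarantonello} \cite{Z}. The resulting comparison with a constant-coefficient operator was developed for elliptic and parabolic problems by \textsc{Koshelev} \cite{K}, \textsc{Campanato} \cite{C} and \textsc{Gr\"oger} \cite{G}. Exponentially weighted norms go back to \textsc{Bielecki}, and comparing a solution with its translates is \textsc{Nirenberg}'s method of difference quotients. Fractional regularity in time serves as a route to strong solutions in the works of \textsc{Dier} and \textsc{Zacher} \cite{DZ} and \textsc{Fackler} \cite{F}. The Cauchy--Schwarz step in Lemma \ref{lem:flux} is the usual Fourier proof of the trace theorem, cf.\ \cite{LiM}.

\subsection*{Outline of the paper}
Section \ref{sec:structure} reformulates the system. The contraction estimate and the existence theorem are proved in Section \ref{sec:existence}. Section \ref{sec:uniqueness} deduces uniqueness, and Section \ref{sec:long} a continuation criterion and stability. The appendix contains a lemma on compositions.

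\section{Structure of the system}\label{sec:structure}

An affine change of $x$ alters only $s^\pm$ and $C_p$, so we assume $\Omega=(0,\pi)$. For $u=(f,g)\in(0,\infty)^2$ set
\[
Q=\begin{pmatrix}ms^++s^-&ms^+\\ ms^+&ms^+\end{pmatrix},
\qquad
M(u)=\begin{pmatrix}\frac{f^3}{3}&\frac{f^2g}{2}\\[1ex] \frac{f^2g}{2}&fg^2+\frac{g^3}{3m\mu_0^+}\end{pmatrix}.
\]
Both matrices are positive definite, since their diagonal entries are positive, $\det Q=ms^+s^-$ and $\det M(u)\ge f^4g^2/12$. The differential equations in \eqref{P} read $u_t+J(u,u_{xxx})_x=0$, where
\[
J(u,w)=M(u)\xi+\frac{C_p\,g^{p+2}}{(ms^+)^p}\begin{pmatrix}0\\ \Phi(\xi_2)\end{pmatrix},
\qquad \xi=(\xi_1,\xi_2)=Qw .
\]
As $p>1$, the map $J$ is of class $C^1$ on $(0,\infty)^2\times\R^2$, and $J(u,0)=0$.

From now on $\R^2$ carries the scalar product $\langle w,w'\rangle=w\cdot Qw'$. We write $|\cdot|$ for its norm and $B_R$ for the closed ball of radius $R$ about the origin. Because $\Phi$ is increasing,
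\begin{equation}\label{mono}
\langle J(u,w)-J(u,w'),w-w'\rangle\ge M(u)(\xi-\xi')\cdot(\xi-\xi')\ge c\,|w-w'|^2,
\end{equation}
where $c>0$ is uniform for $u$ in compact subsets of $(0,\infty)^2$.

\begin{lemma}[Truncation]\label{lem:G}
Let $U\subset(0,\infty)^2$ be non-empty, compact and convex, and let $R_0>0$. There are $\omega>0$ and $q\in(0,1)$ with the following property. For each $R\in(0,R_0]$ the restriction of $w-\omega J(u,w)$ to $U\times B_R$ extends to a map $G\colon\R^2\times\R^2\to\R^2$ such that
\begin{equation}\label{Lip}
G(u,0)=0,\qquad |G(u,w)-G(u',w')|\le K|u-u'|+q|w-w'|
\end{equation}
everywhere, and $K=K(R)\to0$ as $R\to0$.
\end{lemma}

\begin{proof}
Take $c$ from \eqref{mono}, and let $L>c$ be a Lipschitz constant of $J(u,\cdot)$ on $B_{R_0}$ for all $u\in U$. Put $\omega=c/L^2$. Expanding the square shows that $w\mapsto w-\omega J(u,w)$ is Lipschitz on $B_{R_0}$ with constant
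\[
q=(1-2\omega c+\omega^2L^2)^{1/2}=(1-c^2/L^2)^{1/2}.
\]
The nearest-point projections $\Pi_U$ onto $U$ and $\Pi_R$ onto $B_R$ are $1$-Lipschitz. Hence
\[
G(u,w)=\Pi_Rw-\omega J(\Pi_Uu,\Pi_Rw)
\]
satisfies \eqref{Lip} with $K=\omega\max_{U\times B_R}|D_uJ|$. This tends to zero with $R$ because $D_uJ(u,0)=0$.
\end{proof}

Whenever the lemma is invoked, we pass from $u(t)$ to $u(\omega t)$. This replaces $J$ by $\omega J$ and affects only the constants in our theorems. Let $\Ocal$ be the interior of $U\times B_R$. As long as $(u,u_{xxx})$ takes values in $U\times B_R$, problem \eqref{P} coincides with the truncated problem
\begin{equation}\tag{TP}\label{TP}
u_t+j_x=0,\qquad j=u_{xxx}-G(u,u_{xxx}),\qquad u_x=j=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0 .
\end{equation}

The third derivative can be recovered from the flux $j$. Indeed, $w\mapsto j+G(u,w)$ is a contraction of $\R^2$, so there is a map $W$ with
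\begin{equation}\label{W}
j=w-G(u,w)\quad\Longleftrightarrow\quad w=W(u,j).
\end{equation}
By \eqref{Lip} we have $W(u,0)=0$ and $(1-q)|W(u,j)-W(u',j')|\le K|u-u'|+|j-j'|$. On $\Ocal$ the map $G$ is $C^1$ with $|D_wG|\le q<1$. By the implicit function theorem, $W$ is therefore $C^1$ near each point $(u,j)$ with $(u,W(u,j))\in\Ocal$.

\section{Local existence of strong solutions}\label{sec:existence}

Unless indicated otherwise, function spaces consist of $\R^2$-valued functions on $\Omega$. For $\sigma\in(1/2,1]$ we have $H^\sigma\hookrightarrow C(\bar\Omega)$, and we set
\begin{gather*}
H^\sigma_0=\{w\in H^\sigma;\ w=0\text{ on }\partial\Omega\},\qquad
H^3_B=\{u\in H^3;\ u_x=0\text{ on }\partial\Omega\},\\
H^{3+\sigma}_B=\{u\in H^3_B;\ u_{xxx}\in H^\sigma_0\}.
\end{gather*}
A film height $u$ is described by its mean $\bar u$ and its coefficients $u_k$ with respect to $\sqrt{2/\pi}\cos kx$. Fluxes and third derivatives, denoted by $a,j,w,F$, are expanded with respect to $\sqrt{2/\pi}\sin kx$. In both cases $k\ge1$. For sine series we put
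\[
\|w\|_s^2=\sum_{k}k^{2s}|w_k|^2,\qquad s\in\R.
\]
It is standard that $H^\sigma_0=\{w\in L_2;\ \|w\|_\sigma<\infty\}$ with equivalent norms, see \cite[Chapter 1]{LiM}. Further, $u\in H^3_B$ if and only if $\sum k^6|u_k|^2<\infty$, and then $(u_{xxx})_k=k^3u_k$. In particular, $\|u-\bar u\|_{H^{3+\sigma}}$ and $\|u_{xxx}\|_\sigma$ are comparable on $H^{3+\sigma}_B$.

Let $\theta\in(7/8,1]$. By a \emph{positive strong solution} on $[0,T]$ we mean a function
\[
u=(f,g)\in C\bigl([0,T];H^{4\theta}_B\bigr)\cap C\bigl((0,T];H^4_B\bigr)\cap C^1\bigl((0,T];L_2\bigr)
\]
that satisfies \eqref{P} and $f,g>0$ on $[0,T]\times\bar\Omega$. In this class the chain rule makes \eqref{P} equivalent to its non-divergence form, which is the form used in \cite{ABL}. For positive $u=(f,g)\in H^{4\theta}_B$ we write
\[
N_\theta(u)=\|u\|_{H^{4\theta}}+\frac{1}{\min_{\bar\Omega}\min\{f,g\}} .
\]
The following statement contains \cite[Theorem 3.2]{ABL}.

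\begin{theorem}[Local existence]\label{thm:ex}
Let $p>1$ and $7/8<\rho<\theta\le1$. For every $u_0=(f_0,g_0)\in H^{4\theta}_B$ with $f_0,g_0>0$ on $\bar\Omega$, problem \eqref{P} has a positive strong solution $u$ on some interval $[0,T]$, and
\[
u\in C^{\theta-\rho}\bigl([0,T];H^{4\rho}_B\bigr).
\]
The time $T>0$ depends on $u_0$ only through an upper bound for $N_\theta(u_0)$.
\end{theorem}

We first solve \eqref{TP} for all times, with any $G$ from Lemma \ref{lem:G}.

\subsection{The contraction}
Fix $\lambda>-1$ such that
\begin{equation}\label{gamma}
\gamma:=K\sup_{k}\frac{k}{k^4+\lambda}+q\sup_{k}\frac{k^4}{k^4+\lambda}<1 .
\end{equation}
Every sufficiently large $\lambda$ qualifies, since $\gamma\le K\lambda^{-3/4}+q$ for $\lambda>0$. In the next three lemmas the constants $c,C>0$ depend only on $K,q,\lambda$ and $\sigma$. Let $X$ be the Hilbert space of functions $F\colon(0,\infty)\to L_2$ with
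\[
\|F\|_X^2=\int_0^\infty e^{-2\lambda t}\|F(t)\|_{L_2}^2\,dt<\infty .
\]
Write $e_k(t)=e^{-k^4t}$ and $(\varphi*\psi)(t)=\int_0^t\varphi(t-s)\psi(s)\,ds$. For $F\in X$ let $SF$ be the function with mean zero and cosine coefficients $k\,e_k*F_k$. Thus $v=SF$ solves $v_t+v_{xxxx}=F_x$, $v(0)=0$, mode by mode. The $L_1(0,\infty)$-norm of $e^{-\lambda t}e_k$ is $(k^4+\lambda)^{-1}$. Young's convolution inequality, applied to each mode, therefore gives
\begin{equation}\label{key}
K\|SF\|_X+q\|(SF)_{xxx}\|_X\le\gamma\|F\|_X .
\end{equation}

For $u_0\in H^3_B$ we call $u$ a \emph{weak solution} of \eqref{TP} if there is $F\in X$ with
\begin{equation}\label{weak}
\bar u=\bar u_0,\qquad u_k=u_{0,k}\,e_k+k\,e_k*F_k,\qquad F=G(u,u_{xxx}).
\end{equation}
In terms of the flux $j=u_{xxx}-F$, the second relation says that $u_k'=-kj_k$ and $u_k(0)=u_{0,k}$.

\begin{lemma}\label{lem:weak}
For each $u_0\in H^3_B$ there is exactly one weak solution. It is continuous on $[0,\infty)\times\bar\Omega$.
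\end{lemma}

\begin{proof}
Given $F\in X$, the first two relations in \eqref{weak} define a function $u$ with $u_{xxx}\in X$. Then $G(u,u_{xxx})\in X$, since $|G(u,w)|\le q|w|$. By \eqref{Lip} and \eqref{key}, the map $F\mapsto G(u,u_{xxx})$ is a contraction of $X$, so it has a unique fixed point. On any interval $[0,T]$ we have $|k\,e_k*F_k|\le k^{-1}\|F_k\|_{L_2(0,T)}$. This is summable in $k$, as is $|u_{0,k}|$, so the cosine series of $u$ converges uniformly on $[0,T]\times\bar\Omega$.
\end{proof}

\subsection{Regularity of the flux}
The next lemma is the core of the proof.

\begin{lemma}\label{lem:flux}
Let $\sigma\in(1/2,1]$ and $u_0\in H^3_B$, and assume that the initial flux $a=u_{0,xxx}-G(u_0,u_{0,xxx})$ lies in $H^\sigma_0$. Then the flux of the weak solution has a representative
\[
j\in C\bigl([0,\infty);H^\sigma_0\bigr)\cap C\bigl((0,\infty);H^1_0\bigr),
\qquad\text{and}\qquad \|j(t)\|_\sigma\le Ce^{\lambda t}\|a\|_\sigma,\quad t\ge0 .
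\]
\end{lemma}

\begin{proof}
\textsc{Translation in time.}
Extend $u$ to $t<0$ by $u_0$, and $F$ by $G(u_0,u_{0,xxx})$. For almost all $t\in\R$ we then have
\[
F=G(u,u_{xxx})\qquad\text{and}\qquad u_k'+k^4u_k=k\bigl(F_k+a_k\mathbf 1_{\{t<0\}}\bigr).
\]
For $h\in(0,1)$ and $t\ge0$ put $\delta_h\varphi(t)=\varphi(t)-\varphi(t-h)$, and let $\chi_h$ be the indicator function of $(0,h)$. Note that $\delta_hF\in X$ and $\delta_hu(0)=0$. Applying $\delta_h$ to the equations for $u_k$, we obtain
\begin{equation}\label{shift}
\delta_hu=S(\delta_hF)-S(\chi_ha).
\end{equation}
We use \eqref{Lip}, \eqref{key} and the inequality $\|v\|_{L_2}\le\|v_{xxx}\|_{L_2}$ for mean-free $v\in H^3_B$ to get
\[
\|\delta_hF\|_X\le K\|\delta_hu\|_X+q\|\delta_hu_{xxx}\|_X
\le\gamma\|\delta_hF\|_X+(K+q)\bigl\|(S(\chi_ha))_{xxx}\bigr\|_X .
\]
The last function has the coefficients $a_kk^4e_k*\chi_h$. Young's inequality bounds the weighted $L_2$-norm of $k^4e_k*\chi_h$ by $Ch^{1/2}$ if $e_k$ is measured in $L_1$, and by $Ck^2h$ if $\chi_h$ is measured in $L_1$. Since $\gamma<1$, it follows that
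\[
\|\delta_hF\|_X^2\le C\sum_k|a_k|^2\min\{h,k^4h^2\}.
\]
By scaling, $\int_0^\infty\min\{h,k^4h^2\}\,h^{-2-\sigma/2}\,dh=Ck^{2\sigma}$. Hence
\begin{equation}\label{frac}
\int_0^1\|\delta_hF\|_X^2\,\frac{dh}{h^{2+\sigma/2}}\le C\|a\|_\sigma^2 .
\end{equation}

\medskip\noindent\textsc{From time to space.}
Put $r_k=a_ke_k-j_k$. Since $\delta_hu_k=\chi_h*u_k'=-k\,\chi_h*j_k$, identity \eqref{shift} reads $e_k*\delta_hF_k=\chi_h*r_k$. Let $\hat\varphi(\tau)=\int_0^\infty e^{-(\lambda+\ii\tau)t}\varphi(t)\,dt$, understood as a Fourier transform in $L_2(\R)$. Then
\[
\widehat{\delta_hF_k}=(k^4+\lambda+\ii\tau)\,\hat\chi_h\,\hat r_k .
\]
Set $\Lambda_k=k^4+|\tau|$. As $\lambda>-1$, we have $|k^4+\lambda+\ii\tau|\ge c\Lambda_k$. For $h<h_k:=((1+|\lambda|)\Lambda_k)^{-1}$, the numbers $h$, $|\lambda|h$ and $|\tau|h$ are less than one, so that $|\hat\chi_h|\ge\int_0^he^{-\lambda t}\cos(\tau t)\,dt\ge ch$. Therefore
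\[
\int_0^1\bigl|\widehat{\delta_hF_k}\bigr|^2\frac{dh}{h^{2+\sigma/2}}
\ge c\Lambda_k^2|\hat r_k|^2\int_0^{h_k}\frac{dh}{h^{\sigma/2}}
\ge c\Lambda_k^{1+\sigma/2}|\hat r_k|^2 .
\]
We integrate in $\tau$ and sum over $k$. Plancherel's theorem and \eqref{frac} yield
\begin{equation}\label{r}
\sum_k\int_\R\Lambda_k^{1+\sigma/2}|\hat r_k|^2\,d\tau\le C\|a\|_\sigma^2 .
\end{equation}
Now $\int_\R\Lambda_k^{-1-\sigma/2}\,d\tau=\frac4\sigma k^{-2\sigma}$, so the Cauchy--Schwarz inequality gives $\sum_kk^{2\sigma}\|\hat r_k\|_{L_1(\R)}^2\le C\|a\|_\sigma^2$. By Fourier inversion, each $j_k=a_ke_k-r_k$ has a continuous representative on $[0,\infty)$, and
\[
\sum_kk^{2\sigma}\sup_{t\ge0}e^{-2\lambda t}|j_k(t)|^2\le C\|a\|_\sigma^2 .
\]
Thus the sine series of $j$ converges in $H^\sigma_0$, locally uniformly in $t$. This proves $j\in C([0,\infty);H^\sigma_0)$ and the asserted bound.

\medskip\noindent\textsc{Positive times.}
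Since $\Lambda_k^{1+\sigma/2}\ge k^2$, estimate \eqref{r} also shows that $\sum_kk^2\int_0^\infty e^{-2\lambda t}|r_k|^2\,dt<\infty$. The same is true with $a_ke_k$ in place of $r_k$. Hence, for almost every $t_0>0$, we have $u(t_0)\in H^3_B$ and
\[
u_{xxx}(t_0)-G\bigl(u(t_0),u_{xxx}(t_0)\bigr)=j(t_0)\in H^1_0 .
\]
The function $u(t_0+\cdot)$ is the weak solution with initial value $u(t_0)$. The first two steps, applied to it with $\sigma=1$, give $j\in C([t_0,\infty);H^1_0)$. Here $t_0$ can be taken arbitrarily small.
\end{proof}

\subsection{Return to the original problem}
It remains to pass from the flux to the film heights and to remove the truncation.

\begin{lemma}\label{lem:strong}
Let $\sigma\in(1/2,1]$ and $u_0\in H^{3+\sigma}_B$. The weak solution satisfies $u(t)\in H^{3+\sigma}_B$ and
\begin{equation}\label{est}
\|u_{xxx}(t)\|_\sigma+\|j(t)\|_\sigma\le Ce^{\lambda t}\|u_{0,xxx}\|_\sigma,\qquad t\ge0 .
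\end{equation}
If $(u,u_{xxx})$ maps $[0,T]\times\bar\Omega$ into $\Ocal$, then $u$ is a positive strong solution of \eqref{P} on $[0,T]$, with $4\theta=3+\sigma$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:comp}(i), applied to $G$, gives $\|a\|_\sigma\le C\|u_{0,xxx}\|_\sigma$. So Lemma \ref{lem:flux} applies and yields the bound for $j$. The function $w=W(u,j)$ is continuous on $[0,\infty)\times\bar\Omega$, and by \eqref{W} it equals $u_{xxx}$ almost everywhere. By continuity, $w_k(t)=k^3u_k(t)$ for every $t\ge0$. Thus $u\in C([0,\infty);H^3_B)$ and $u_{xxx}=w$. Since $|w|\le C|j|$, Lemma \ref{lem:comp}(i), applied to $W$, gives
\[
\|w(t)\|_\sigma\le C\bigl(\|w(t)\|_0+\|j(t)\|_\sigma\bigr)\le C\|j(t)\|_\sigma .
\]
This proves \eqref{est}.

Under the additional assumption, $u$ is positive on $[0,T]\times\bar\Omega$, we have $j=\omega J(u,u_{xxx})$ there, and $W$ is $C^1$ near the corresponding values of $(u,j)$. Lemma \ref{lem:comp}(ii), with the exponents $\sigma$ and $1$, shows that $w\in C([0,T];H^\sigma_0)\cap C((0,T];H^1_0)$. Finally, the relations $\bar u=\bar u_0$ and $u_k'=-kj_k$ say that $u_t=-j_x$, and $j_x\in C((0,T];L_2)$.
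\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Let $\sigma=4\theta-3$ and $N\ge N_\theta(u_0)$. Choose $U$, $R=R_0$ and $\eta>0$, depending on $u_0$ only through $N$, such that $\Ocal$ contains the $\eta$-neighbourhood of the range of $(u_0,u_{0,xxx})$. Take $\lambda$ so large that \eqref{gamma} holds. Let $u$ be the weak solution and $w=u_{xxx}$.

Let $t,t'\in[0,1]$ and $d=w(t)-w(t')$. From \eqref{est} and $w_k'=-k^4j_k$ we get $\|d\|_\sigma\le C$ and $\|d\|_{\sigma-4}\le C|t-t'|$, where now $C=C(N)$. As $u(t)-u(t')$ has mean zero, H\"older's inequality for series gives
\[
\|u(t)-u(t')\|_{H^{4\rho}}\le C\|d\|_{4\rho-3}
\le C\|d\|_{\sigma-4}^{\theta-\rho}\,\|d\|_\sigma^{1-\theta+\rho}
\le C|t-t'|^{\theta-\rho}.
\]
This is the asserted H\"older continuity. Since $H^{4\rho}\hookrightarrow C^3(\bar\Omega)$, it also shows that $(u,u_{xxx})$ stays in $\Ocal$ up to a time $T=T(N)\in(0,1]$. Lemma \ref{lem:strong} completes the proof.
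\end{proof}

\section{Uniqueness of strong solutions}\label{sec:uniqueness}

The uniqueness theorem \cite[Theorem 4.2]{ABL} follows directly from \eqref{key}.

\begin{theorem}[Uniqueness]\label{thm:un}
Let $p>1$. Two positive strong solutions $u,v$ of \eqref{P} on $[0,T]$ with the same initial value are equal.
\end{theorem}

\begin{proof}
Choose $U$ and $R=R_0$ such that $U\times B_R$ contains the compact ranges of $(u,u_{xxx})$ and $(v,v_{xxx})$, and choose $\lambda$ as in \eqref{gamma}. Define $F\in X$ by $F=G(u,u_{xxx})-G(v,v_{xxx})$ for $t\le T$ and $F=0$ for $t>T$. Testing the two equations with $1$ and with $\cos kx$ shows that $u-v=SF$ on $[0,T]$. By \eqref{Lip} and \eqref{key},
\[
\|F\|_X\le K\|SF\|_X+q\|(SF)_{xxx}\|_X\le\gamma\|F\|_X .
\]
Hence $F=0$ and $u=v$.
\end{proof}

\section{Long-time behaviour}\label{sec:long}

\subsection{Maximal time of existence}
By Theorems \ref{thm:ex} and \ref{thm:un}, each positive $u_0\in H^{4\theta}_B$ determines a positive strong solution $u$ on a maximal interval $[0,\bar T)$. The usual argument gives the continuation criterion of \cite[Theorem 5.1]{ABL}.

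\begin{corollary}
If $\bar T<\infty$, then $N_\beta(u(t))\to\infty$ as $t\nearrow\bar T$, for every $\beta\in(7/8,1]$.
\end{corollary}

\begin{proof}
Otherwise $N_\beta(u(t_n))$ is bounded along a sequence $t_n\nearrow\bar T$. Theorem \ref{thm:ex}, with $\beta$ in place of $\theta$, provides solutions on $[t_n,t_n+T]$ starting from $u(t_n)$, where $T$ is independent of $n$. For large $n$ we have $t_n+T>\bar T$, and by Theorem \ref{thm:un} the new solution agrees with $u$ on $[t_n,\bar T)$. It thus extends $u$ beyond $\bar T$, a contradiction.
\end{proof}

\subsection{Behaviour close to flat films}
For $p\ge2$ the next result is \cite[Theorem 5.4]{ABL}.

\begin{theorem}[Exponential stability]\label{thm:st}
Let $p>1$ and $u_*\in(0,\infty)^2$. There are $\eps,C,\kappa>0$ such that, whenever $u_0\in H^4_B$ has mean $u_*$ and $\|u_0-u_*\|_{H^4}\le\eps$, problem \eqref{P} has a global positive strong solution, and
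\[
\|u(t)-u_*\|_{H^4}+\|u_t(t)\|_{L_2}\le Ce^{-\kappa t}\|u_0-u_*\|_{H^4},\qquad t\ge0 .
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:G} with a closed ball $U\subset(0,\infty)^2$ about $u_*$ and $R_0=1$, and take $R$ so small that $K+q<1$. Let $0<\kappa<1-K-q$ and $\lambda=-\kappa$. Both suprema in \eqref{gamma} are attained at $k=1$, so $\gamma=(K+q)/(1-\kappa)<1$. With $\sigma=1$, Lemmas \ref{lem:flux} and \ref{lem:strong} show that the weak solution satisfies $u_t=-j_x\in C([0,\infty);L_2)$ and
\[
\|u(t)-u_*\|_{H^4}+\|j_x(t)\|_{L_2}\le Ce^{-\kappa t}\|u_0-u_*\|_{H^4}\le C\eps,\qquad t\ge0 .
\]
Since $(u_*,0)\in\Ocal$, the pair $(u,u_{xxx})$ never leaves $\Ocal$ if $\eps$ is small. By Lemma \ref{lem:strong}, $u$ is then a positive strong solution of \eqref{P} on every interval $[0,T]$.
\end{proof}

\begin{remark}
The proofs use only that $J$ is $C^1$, vanishes for $w=0$, and is locally strongly monotone in $w$ for a fixed scalar product. They therefore apply to the one-phase equation of \cite{LM} as well. On the other hand, they are tied to the $L_2$-based spaces in which the theorems of \cite{ABL} are stated, and do not cover the other Sobolev and H\"older scales treated in \cite{LM}.
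\end{remark}

\appendix
\section{Auxiliary result}

Recall that $\|y\|_{L_2}+[y]_\sigma$ is an equivalent norm on $H^\sigma$, where $[y]_1=\|y_x\|_{L_2}$ and
\[
[y]_\sigma^2=\int_\Omega\int_\Omega\frac{|y(x)-y(x')|^2}{|x-x'|^{1+2\sigma}}\,dx\,dx',\qquad 0<\sigma<1 .
\]
The following facts are well known.

\begin{lemma}\label{lem:comp}
Let $\sigma\in(1/2,1]$, and let $\Psi\colon\R^2\times\R^2\to\R^2$ be Lipschitz with $\Psi(\cdot,0)=0$.
\begin{itemize}
\item[(i)] If $u\in H^3_B$ and $w\in H^\sigma_0$, then $\Psi(u,w)\in H^\sigma_0$ and $\|\Psi(u,w)\|_\sigma\le C(\|u_{xxx}\|_0+\|w\|_\sigma)$. The constant depends only on $\sigma$ and the Lipschitz constant of $\Psi$.
\item[(ii)] If $y_n\to y$ in $H^\sigma(\Omega;\R^2\times\R^2)$ and $\Psi$ is $C^1$ near $y(\bar\Omega)$, then $\Psi(y_n)\to\Psi(y)$ in $H^\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The bound $|\Psi(u,w)|\le C|w|$ controls the $L_2$-norm and gives the boundary condition. Moreover, $[\Psi(u,w)]_\sigma\le C([u]_\sigma+[w]_\sigma)$ and $[u]_\sigma\le C\|u-\bar u\|_{H^3}\le C\|u_{xxx}\|_0$.

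(ii) We have $y_n\to y$ uniformly, hence $\Psi(y_n)\to\Psi(y)$ in $L_2$. After multiplying $\Psi$ by a cut-off function equal to one near $y(\bar\Omega)$, we may assume that $\Psi$ is $C^1$ with compact support. Write
\[
\Psi(y(x))-\Psi(y(x'))=A_y(x,x')\bigl(y(x)-y(x')\bigr),\qquad
A_y(x,x')=\int_0^1D\Psi\bigl(sy(x)+(1-s)y(x')\bigr)\,ds .
\]
Then $A_{y_n}\to A_y$ uniformly, and for $\sigma<1$
\[
[\Psi(y_n)-\Psi(y)]_\sigma\le\|A_{y_n}\|_\infty[y_n-y]_\sigma+\|A_{y_n}-A_y\|_\infty[y]_\sigma\longrightarrow0 .
\]
For $\sigma=1$ the same inequality follows from the chain rule.
\end{proof}

\bigskip
\noindent\textsc{MSC (2020):} 35K41, 35K59, 35B35, 35Q35, 76A05, 76A20.

\medskip
\noindent\textsc{Keywords:} Ellis fluid, two-layer thin film, monotone flux, contraction principle, strong solution, exponential stability.

\end{document}
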